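# A short proof of the Bochner–Pearson characterization of the free Meixner laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_\mu f(x)=\int\frac{f(x)-f(y)}{x-y}\,d\mu(y)$. Anshelevich proved that if $pL_\mu^2+qL_\mu$ has a polynomial eigenfunction of every degree, then $\mu$ is a free Meixner law with conjugate variable $-q/p$. We give a shorter proof. Dividing the eigenvalue equation by the eigenfunction yields a quadratic equation for the Cauchy transform. One substitution turns this into the continued fraction that defines the free Meixner laws. We also prove the converse, correcting it for two-point laws, and the characterizations of orthogonal eigenfunctions for one and for two measures.

## 1. Background and results

### Notation

All measures are probability measures on $\mathbb R$ with all moments finite. Write $\mu[f]=\int f\,d\mu$ and $m_n=\mu[x^n]$. We compute in the field of formal Laurent series in $1/x$, where $O(x^k)$ denotes a series containing no power of $x$ above $x^k$. The formal Cauchy transform of $\mu$ is

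$$G=G_\mu=\sum_{n\ge0}m_nx^{-n-1}.$$

An *eigensystem* of an operator on $\mathbb R[x]$ is a sequence of eigenpolynomials $P_0,P_1,\dots$ with $\deg P_n=n$.

Let $b\in\mathbb R$, $c\ge-1$ and $t=1+c$. The *free Meixner law* $\mu_{b,c}$ is the compactly supported measure with Jacobi parameters $(0,b,b,\dots)$ and $(1,t,t,\dots)$. Written as a continued fraction [4, §2.2], this definition says

$$G=\frac1{x-g},\qquad g=\frac1{x-b-tg},\qquad g=O(x^{-1}).\tag{1}$$

Iterating the second equation determines $g$, and hence $G$, uniquely. The law $\mu_{0,0}$ is the semicircle law, and the laws $\mu_{b,-1}$ are the two-point laws of mean $0$ and variance $1$. General free Meixner laws are affine images of the $\mu_{b,c}$.

As in [2], the *conjugate variable* of $\mu$ is the renormalized Hilbert transform

$$H_\mu(x)=2\lim_{\varepsilon\downarrow0}\operatorname{Re}\int\frac{d\mu(y)}{x+i\varepsilon-y}.$$

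A point mass is a degenerate free Meixner law, and there is nothing to prove about it. An invertible affine change of variable multiplies $L_\mu$ and $H_\mu$ by the same constant. So **we assume throughout that $m_1=0$ and $m_2=1$.**

### The theorem

**Theorem 1.** *Let $p,q$ be real polynomials, not both zero, and let $Q=pL_\mu^2+qL_\mu$.*

*(a) If $Q$ has an eigensystem, then $\mu=\mu_{b,c}$ for some $b\in\mathbb R$ and $c\ge-1$, and, up to a common constant factor,*

$$p=1+bx+cx^2,\qquad q=-b-(1+2c)x.\tag{2}$$

*It suffices that $Q$ has an eigenpolynomial of degree one and eigenpolynomials of arbitrarily large degree.*

*(b) Conversely, let $\mu=\mu_{b,c}$ and let $p,q$ be given by (2). Then $Q$ has an eigensystem, except precisely when $c=-1$, or when $c=-\frac12$ and $b\ne0$.*

*(c) For $\mu=\mu_{b,c}$ and $p,q$ as in (2), we have $H_\mu=-q/p$ at $\mu$-almost every point where $p\ne0$.*

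### Previous work and what is new

Theorem 1 is due to Anshelevich [2, Theorem 2 and Proposition 3], apart from the last sentence of (a) and the exception $c=-1$ in (b). References to [2] are to its arXiv version. The proof there is the only earlier one I know. It has three stages.

1. The eigenvalues are computed and the eigenfunctions are put in the form $x^n+\beta_nx+\gamma_n$. The eigenvalue equation is expanded in double sums of moments, and coefficients are compared in three ranges. The resulting moment recursion is summed to an equation $pG^2+qG=\text{const}$.
2. This equation is converted into one for the $R$-transform, and an earlier $R$-transform characterization of the free Meixner class is quoted. A second computation determines $p$ and $q$, and the range $c\ge-1$ is quoted.
3. The eigenfunctions are found from two further generating functions, for $\beta_n$ and $\gamma_n$.

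The contribution of this paper is a simpler proof. It keeps the quadratic equation and replaces each stage.

- Stage 1 becomes one division. It needs no eigenvalues, normal form, degree bounds or moment recursion.
- Stage 2 becomes one substitution, which produces $\mu$, $p$ and $q$ together. It arrives at the definition (1), so it needs neither the $R$-transform nor any earlier characterization theorem.
- Stage 3 becomes the invertibility of a triangular matrix of size at most two. This also exposes the exception $c=-1$, which is missed in [2].

Beyond (1), we use two textbook facts. A compactly supported measure is determined by its moments. For (c) only, we use Stieltjes inversion: on an open set of the real line to which $G$ extends continuously from above, $\mu$ has density $-\pi^{-1}\operatorname{Im}G$.

The devices themselves have precedents. That $L_\mu f$ is the polynomial part of $Gf$ is classical in the theory of polynomials of the second kind [1, Chapter 1]. A dual form, $L_\mu\frac1{z-x}=G(z)\frac1{z-x}$, is noted in [2] and used for semicircle laws in [5]. Dividing by an eigenpolynomial of large degree is borrowed from the study of zeros of eigenpolynomials of differential operators [3]. Carrying a quadratic equation through one step of a continued fraction is standard, for example in the theory of second degree forms [6].

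## 2. Proof of Theorem 1

Write $L=L_\mu$. The polynomial $Lx^n=\sum_{k<n}m_kx^{n-1-k}$ is the polynomial part of $Gx^n$. Thus $Lf=Gf+O(x^{-1})$ for every polynomial $f$. Applying this twice gives $L^2f=G^2f+O(x^{-1})$. Hence, with $d=\max(\deg p,\deg q)$,

$$Qf=Sf+O(x^{d-1}),\qquad\text{where } S=pG^2+qG.\tag{3}$$

### Proof of (a)

**Step 1: divide by the eigenfunction.** If $Qf=\theta f$ and $\deg f=n$, then dividing (3) by $f$ gives

$$S=\theta+O(x^{d-1-n}).$$

Since $n$ can be arbitrarily large, the coefficient of $x^k$ in $S$ vanishes for every $k\ne0$. So $S$ is a constant, which we call $-t$.

**Step 2: substitute $1/G=x-g$.** Since $G=x^{-1}+x^{-3}+O(x^{-4})$, we have $g=x^{-1}+O(x^{-2})$. Multiplied by $(x-g)^2$, the equation $S=-t$ becomes

$$p+xq+tx^2=g\,(q+2tx-tg).\tag{4}$$

If $x+\alpha$ is an eigenpolynomial, then $q=Q(x+\alpha)$ is a multiple of it. So we can write $q+2tx=ax-b$ with constants $a,b$. The left side of (4) is a polynomial and the right side is $a+O(x^{-1})$. Therefore both sides equal $a$:

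$$p+xq+tx^2=a,\qquad g\,(ax-b-tg)=a.\tag{5}$$

If $a=0$, then $b+tg=0$, so $b=t=0$ and then $q=p=0$, which is excluded. Dividing $Q$ by $a$, we may therefore assume $a=1$. Put $c=t-1$. Then $q=x-b-2tx$ and the first equation in (5) give (2), while the second equation in (5) is (1).

Finally, expanding (1) gives $m_3=b$ and $m_4=1+b^2+t$. Hence $t=\mu[(x^2-bx-1)^2]\ge0$, that is, $c\ge-1$. So $\mu$ has the moments of the compactly supported measure $\mu_{b,c}$, and $\mu=\mu_{b,c}$. ∎

### Proof of (b)

Put $t=1+c$. By (1) and (2), both sides of (4) equal $1$, so $S=-t$. By (3), the operator $N=Q+t$ maps $\mathbb R[x]$ into the space $V$ of polynomials of degree less than $d$. Here $V=\operatorname{span}(1,x)$ if $c\ne0$, and $V=\operatorname{span}(1)$ if $c=0$. Moreover,

$$N1=t,\qquad Nx=-b-cx.$$

Suppose $c>-1$. Then $N|_V$ is triangular with nonzero diagonal, so it is invertible. For each $n\ge2$, choose $v_n\in V$ with $Nv_n=Nx^n$. Then $x^n-v_n$ is an eigenpolynomial of degree $n$.

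In degree zero, $Q1=0$. In degree one, $Q(x+\alpha)=q$, so an eigenpolynomial exists exactly when $q$ is not a nonzero constant. This fails precisely when $c=-\frac12$ and $b\ne0$.

Suppose $c=-1$. Since $Qx^2=p+xq=1$, we have

$$Q(x^2+\alpha x+\beta)=1+\alpha(x-b).$$

This is nonzero and has degree less than two. So there is no eigenpolynomial of degree two. ∎

### Proof of (c)

Since $\mu$ has compact support, the identity $S=-t$ holds for the analytic Cauchy transform near infinity, and hence on the upper half-plane. Completing the square gives

$$(2pG+q)^2=q^2-4tp=(x-b)^2-4t.$$

So $2pG+q$ extends continuously to $\mathbb R$. It is purely imaginary on $I=\{x:(x-b)^2<4t\}$ and real elsewhere. By Stieltjes inversion, the restriction of $\mu$ to $\{p\ne0\}$ is carried by $I$. On $I\cap\{p\neq0\}$, taking real parts gives $pH_\mu+q=0$. ∎

**Remark.** The integration-by-parts form of (c) is also immediate, and it holds even when $\mu$ has atoms at zeros of $p$. For a polynomial $h$, the coefficient of $x^{-1}$ in $Gh$ is $\mu[h]$. In $G^2h=G\cdot Lh+O(x^{-2})$ it is therefore $\mu[Lh]$. For every polynomial $f$, the series $Sf=-tf$ has no $x^{-1}$ term, so

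$$\iint\frac{(pf)(x)-(pf)(y)}{x-y}\,d\mu(x)\,d\mu(y)=-\mu[qf].$$

## 3. Orthogonal eigenfunctions

Keeping one more term in (3) gives the companion results [2, Lemma 4 and Propositions 10 and 12], in the following form. Call $(P_n)$ *$\mu$-orthogonal* if $\mu[P_jP_k]=0$ for $j\ne k$. We allow $\mu[P_n^2]=0$, so that finitely supported measures are included.

**Theorem 2.** *Let $\nu$ be a second measure. Some nonzero operator $Q=pL_\nu L_\mu+qL_\mu$ with polynomial coefficients has a $\mu$-orthogonal eigensystem if and only if*

$$G_\mu\,(x-G_\nu)=1.\tag{6}$$

*In particular, for $\nu=\mu$ this happens if and only if $\mu$ is the semicircle law.*

Equation (6) says that $\mu$ is the *Jacobi shift* of $\nu$: its two sequences of Jacobi parameters are those of $\nu$ preceded by $0$ and by $1$. If $\mu$ has mean $\beta$ and variance $\gamma>0$, applying the same affine map to both measures turns (6) into $G_\mu(x-\beta-\gamma G_\nu)=1$.

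*Proof.* Put $\sigma[f]=\nu[L_\mu f]$. Since $L_\mu f$ is the polynomial part of $G_\mu f$, and likewise for $\nu$,

$$\begin{aligned}
L_\mu f&=G_\mu f-\mu[f]\,x^{-1}+O(x^{-2}),\\
L_\nu L_\mu f&=G_\nu G_\mu f-\sigma[f]\,x^{-1}+O(x^{-2}).
\end{aligned}\tag{7}$$

Suppose (6) holds. Combining the two lines of (7) and taking polynomial parts gives

$$L_\nu L_\mu f-xL_\mu f=\mu[f]-f.$$

So the orthogonal polynomials of $\mu$ form an eigensystem of this operator.

Conversely, let $(P_n)$ be a monic $\mu$-orthogonal eigensystem of $Q\neq0$. Orthogonality forces $P_1=x$ and $P_2=x^2-m_3x-1$. Let their eigenvalues be $e$ and $\lambda$. Since $QP_1=q$ and $QP_2=p+(x-m_3)q$, we get

$$q=ex,\qquad p=(\lambda-e)\,x(x-m_3)-\lambda.$$

By (7), $Qf=Sf+O(x)$ with $S=pG_\nu G_\mu+qG_\mu$. By Step 1, $S$ equals its constant term, which is $(\lambda-e)+e=\lambda$.

If $\lambda=e$, then $p=-\lambda$ and $q=\lambda x$. So $\lambda\ne0$, and the equation $S=\lambda$ is (6).

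If $\lambda\ne e$, use (7) to write

$$(Q-\lambda)f=(e-\lambda)\,\sigma[f]\,x+O(1).$$

For $n\ge2$, the polynomial $(Q-\lambda)P_n$ is a multiple of $P_n$ and has degree at most one, so it is zero. Hence $\sigma[P_n]=0=\mu[xP_n]$. Also $\sigma[1]=0=\mu[x]$ and $\sigma[x]=1=\mu[x^2]$. Therefore $\sigma[f]=\mu[xf]$ for every polynomial $f$. By (7), $\sigma[x^n]$ is the coefficient of $x^{-n-1}$ in $G_\nu G_\mu$, so

$$G_\nu G_\mu=\sum_{n\ge0}m_{n+1}x^{-n-1}=xG_\mu-1.$$

This is (6).

For $\nu=\mu$, equation (6) reads $G=1/(x-G)$, which is equivalent to (1) with $b=0$ and $t=1$. ∎

## 4. Operators of any order

Step 1 used neither the order of $Q$ nor the degrees of its coefficients, so it gives a general criterion.

**Proposition 3.** *Let $Q$ be a finite sum of terms $r(x)L_{\mu_1}\cdots L_{\mu_k}$, with arbitrary polynomials $r$ and arbitrary measures $\mu_j$. Let $S$ be the series obtained by replacing each $L_{\mu_j}$ by $G_{\mu_j}$. The following are equivalent:*

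1. *$Q$ has eigenpolynomials of infinitely many degrees;*
2. *$S$ is constant;*
3. *$Q$ has eigenpolynomials of all sufficiently large degrees.*

*Proof.* By induction on $k$, we have $L_{\mu_1}\cdots L_{\mu_k}f=G_{\mu_1}\cdots G_{\mu_k}f+O(x^{-1})$. Hence $Qf=Sf+O(x^{d-1})$, where $d$ is the largest degree of a coefficient $r$. Step 1 shows that the first condition implies the second.

If $S=\lambda$, then $N=Q-\lambda$ has finite-dimensional range. So for all large $n$, the polynomial $Nx^n$ is a linear combination of $N1,\dots,Nx^{n-1}$, and $\ker N$ contains a polynomial of degree $n$. Thus the second condition implies the third, which clearly implies the first. ∎

For coefficients with $\deg r\le k$, the condition that $S$ be constant appears in [2, §4.1 and Proposition 9] as a criterion for polynomial eigenfunctions. The exceptions in Theorem 1(b) show that "all sufficiently large degrees" cannot be replaced by "all degrees".
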